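# Shadows and visibility amplitudes determine a rotating Gürses–Gürsey black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We investigate whether the visibility amplitude of a rotating black hole identifies its metric. On long baselines the amplitude measures only the projected diameter of the critical curve, which leaves half of the shape information undetermined. We consider Gürses–Gürsey black holes with a rational mass function of any degree, subject to explicit regularity conditions and viewed off the axis. We prove that any arc of the critical curve determines the mass function, the spin and the inclination. For every Kerr or tidally charged black hole, the projected diameter alone determines them among all metrics of this class. For any other rational mass function the same holds except possibly at finitely many values of $a\cos i$. No prior value of the mass is needed. Within the tidal family, eleven generic baseline directions suffice. We also show that uniqueness fails for algebraic mass functions, and that an edge-on tidal charge is invisible at first order.

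## 1 Introduction

Black holes (BHs) provide the strongest gravitational fields accessible to observation. General relativity predicts that an isolated rotating BH is described by the Kerr solution [1], and the Event Horizon Telescope has begun to test this prediction on the scale of the horizon [2]. The feature of a BH image that depends only on the geometry and the viewing angle is the critical curve [3], which bounds the shadow and on which the photon rings accumulate [4].

An interferometer records the Fourier transform of the image. Its modulus, the visibility amplitude, is the more accessible observable, but it contains only the widths of a thin convex ring [5]. Gralla and Lupsasca showed that curves with given widths still differ by an arbitrary odd function on the circle [6]. It is therefore unclear whether amplitudes can identify a spacetime even in principle.

This question underlies the recent work of Capistrano, Gutiérrez-Piñeres and Coimbra-Araújo [7]. Motivated by a five-dimensional embedding, they considered the Gürses–Gürsey metric [8] with mass function $f=M-4\alpha_0/r$. They simulated shadows and visibility amplitudes for selected spins and inclinations, and suggested that future observations could detect $\alpha_0$. They did not establish that its effect differs from a change of mass, spin and inclination.

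The uniqueness results known to us use the curve itself, in a family with finitely many parameters. Mars, Paganini and Oancea excluded continuous degeneracies of off-axis Kerr–Newman shadows of unit mass [9]. Hioki and Miyamoto studied the full Kerr–Newman contour at infinity [10], comparing curves at equal values of the orbital radius, as noted in [11]. Hioki proved that an arc of the Kerr critical curve determines spin and inclination when the mass scale is known [11]. For general separable metrics, Yan, Li and Yue recover the radial optical functions along the photon shell from the full curve, with mass, spin and inclination given [12]. For diameters, Ben Achour, Gourgoulhon and Roussille found that Kerr and deformed BHs can share the same fitted shape, and concluded that independent measurements of mass and spin are needed [13].

In this paper, we prove global uniqueness from the diameters alone, with unknown mass and orientation, in a class with arbitrarily many parameters. We also extend the arc theorem of [11] to this class and remove its assumption of a known mass. The method is to continue the diameter to complex baseline angles. Exactly three branches of the support function then contain a cube-root term, and this term separates the two opposite edges of the shadow that the amplitude adds together.

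The paper is organized as follows. Section 2 summarizes the observables, and Section 3 specifies the metrics. Section 4 derives the support function of the shadow and its complex continuation. Section 5 proves the uniqueness theorem and examines its limits, and Section 6 contains our final remarks. We set $G=c=1$ and measure lengths in units of the distance to the source, so that $M$ is the angular gravitational radius. A prime denotes a derivative with respect to $r$ unless another argument is shown, and a tilde refers to a second BH.

## 2 A summary of the interferometric observables

For a compact convex set $\mathcal S$ on the screen, the support function and the projected diameter are

$$
h(\varphi)=\max_{z\in\mathcal S}\,(z_1\cos\varphi+z_2\sin\varphi),\qquad d(\varphi)=h(\varphi)+h(\varphi+\pi). \tag{1}
$$

A translation adds a first harmonic to $h$ and leaves $d$ unchanged.

Let the boundary of $\mathcal S$ have positive curvature and carry a smooth positive brightness. On a baseline of length $u\gg1/d$ and direction $\varphi$, the visibility amplitude obeys [5]

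$$
|V(u,\varphi)|^2\simeq\frac1u\left[I_+^2+I_-^2+2I_+I_-\sin\big(2\pi u\,d(\varphi)\big)\right], \tag{2}
$$

where $I_\pm(\varphi)>0$ depend on the brightness and curvature at the two points of tangency. The fringe period thus gives $d(\varphi)$ for any such brightness.

We take as data the diameter of the critical curve, which is the limit of the diameters of the photon rings of increasing order [4,6].

## 3 A Gürses–Gürsey metric with rational mass function

In Boyer–Lindquist coordinates the line element is [8]

$$
ds^2=-\frac{\Delta}{\rho^2}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\sin^2\theta}{\rho^2}\left[(r^2+a^2)d\phi-a\,dt\right]^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2, \tag{3}
$$

with $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2+a^2-2rf(r)$. We take $a>0$ and a distant observer at inclination $0<i\le\pi/2$. Observers at $i$ and $\pi-i$ see congruent shadows. The model of [7] is the *tidal family*

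$$
f=M-\frac{q}{2r},\qquad q=8\alpha_0,\qquad a^2+q<M^2. \tag{4}
$$

It contains Kerr ($q=0$), Kerr–Newman ($q>0$) and the rotating braneworld BHs of [14].

We use only the four-dimensional metric. In fact, Eq. (4) cannot describe a hypersurface of a flat five-dimensional bulk when $a\ne0$. The Gauss equation would give curvature forms $\Omega^{AB}=\pm k^A\wedge k^B$, and hence $\Omega_{AB}\wedge\Omega^{AB}=0$. For Eq. (4) this Pontryagin density instead behaves as a nonzero multiple of $M^2a\cos\theta/r^7$ at large $r$. Such obstructions are classical [15].

It is convenient to define

$$
\begin{gathered}
s=a\sin i,\qquad \gamma=a^2\cos^2 i,\qquad S=r^2+\gamma,\\
W=2rf,\qquad y=\frac{W'}{2r},\qquad D=W-yS,
\end{gathered} \tag{5}
$$

so that $\Delta=S-W+s^2$ and $\Delta'=2r(1-y)$.

We call the BH *admissible* if $f$ is a real rational function with finite limit $f(\infty)=M>0$, and the following conditions hold.

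- **(A1)** $\Delta$ has a simple zero $r_+>0$, and is finite and positive for $r>r_+$.
- **(A2)** $y'<0$ for $r>r_+$. In particular $y<1$ there, since $y(r_+)<1$ by (A1).
- **(A3)** The function $\varrho=2\sqrt\Delta/(1-y)$ has $\varrho'>0$ for $r>r_+$.

Condition (A3) expresses the radial instability of the spherical photon orbits. Condition (A2) reads $f-rf'-r^2f''>0$.

Every member of the tidal family is admissible, because

$$
y=\frac Mr,\qquad \varrho^2=4r^2\left[1-\frac{M^2-a^2-q}{(r-M)^2}\right].
$$

The conditions persist under small rational deformations of Eq. (4) without poles on $[r_+,\infty]$. Indeed, $-r^2y'$ and $(\varrho^2)'/r$ have positive lower bounds on that compact interval. The class therefore includes small corrections by any finite number of powers $r^{-k}$, and the rotating Hayward metric [16] with a small core.

For any admissible BH, as $r\to\infty$,

$$
W\sim2Mr,\qquad y\sim M/r,\qquad D\sim Mr. \tag{6}
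$$

## 4 Equations of motion

### 4.1 Radial potential and convexity of the shadow

The null geodesics of Eq. (3) separate as in Kerr (see, e.g., [17]). A photon of unit energy, angular momentum $L$ and Carter constant $\mathcal K$ obeys

$$
\rho^4\dot r^2=R=(r^2+a^2-aL)^2-\Delta\mathcal K,\qquad \rho^4\dot\theta^2=\mathcal K-\left(a\sin\theta-\frac{L}{\sin\theta}\right)^2 .
$$

Its screen coordinates [3] are $\alpha=-L/\sin i$ and $\beta=\rho^2\dot\theta$, evaluated at the observer. With the shifted vector $z=(\alpha+s,\beta)$ we have $\mathcal K=|z|^2$ and

$$
R=(S+sz_1)^2-\Delta|z|^2 .
$$

The closed shadow $\mathcal S$ is the set of $z$ for which $R\ge0$ on $(r_+,\infty)$. For such a $z\ne0$, the function $S+sz_1$ has no zero on this interval and is positive at infinity. Writing $w=\sqrt\Delta$, we obtain

$$
\mathcal S=\{z:\ w(r)|z|-sz_1\le S(r)\ \text{ for all } r\ge r_+\}. \tag{7}
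$$

This is an intersection of convex sets, and it is bounded because $w>s$ at large $r$.

Equivalently, $\mathcal S=\{F\le0\}$, where

$$
F(z)=\Lambda(|z|)-sz_1,\qquad \Lambda(b)=\max_{r\ge r_+}\,(wb-S).
$$

We have $\partial_r(wb-S)=w'(b-\varrho)$ with $w'>0$. By (A3), $\varrho$ is an analytic diffeomorphism of $(r_+,\infty)$ onto $(0,\infty)$. The maximum is therefore attained where $\varrho(r)=b$, and

$$
\Lambda'(b)=w>0,\qquad \Lambda''(b)=w'/\varrho'>0 .
$$

Thus $F$ is convex and negative at the origin. Away from the origin it is analytic with positive definite Hessian. The critical curve $\partial\mathcal S$ is consequently a closed analytic curve of positive curvature, and $h$ is positive and analytic in $\varphi$.

### 4.2 Support function and projected diameter

At a point of the critical curve, the orbital radius $r$ satisfies $|z|=2w/(1-y)$ and $w|z|-sz_1=S$. The outward normal is $n=\nabla F=wz/|z|-(s,0)$. These relations give

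$$
n\cdot z=S,\qquad 2sn_1=(1+y)S-2W,\qquad |n|^2=w^2-s^2-2sn_1=D .
$$

With $x=\cos\varphi=n_1/|n|$, the support function is therefore given parametrically by

$$
h=\frac{S}{\sqrt D},\qquad 2sx=\frac{(1+y)S-2W}{\sqrt D}. \tag{8}
$$

For Kerr, the normal angle was expressed in terms of $r$ in [6]. Eliminating $r$ requires the solution of a sextic, which we shall not need.

Put $\sigma=S/s$ and $\eta=(S-W)/(sS)$. Direct substitution in Eq. (8) gives

$$
2xh=\eta h^2-\sigma,\qquad \sigma'=h^2\eta' . \tag{9}
$$

Differentiating the first identity and using the second, we find $h\,dx=(x+\sigma/h)\,dh$. With $h_x=dh/dx$, this yields

$$
h-xh_x=\sigma\,\frac{h_x}{h},\qquad h_x=\frac{2s}{1-y}. \tag{10}
$$

The radius $r$ determines $x$ through Eq. (8), so $r(x)$ is strictly monotone on $[-1,1]$. It is increasing, because $|z|=h$ at $x=\pm1$, while $h_x>0$ and $\varrho'>0$. By (A2) and Eq. (10), $h_x$ is strictly decreasing in $x$.

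It follows that $d=h(x)+h(-x)$ is strictly decreasing in $|x|$. *The diameter is largest precisely along the projected spin axis, $\varphi=\pm\pi/2$.*

### 4.3 Complex continuation

Let $\mathcal C$ be the compact Riemann surface of $\sqrt{D(r)}$, and let $\iota$ be the involution that changes the sign of the root. Since $D\sim Mr$, the surface is connected and has a single point $p_\infty$ over $r=\infty$.

The functions $h$ and $x$ are meromorphic on $\mathcal C$ and odd under $\iota$, and Eqs. (9) and (10) hold throughout $\mathcal C$. The even function

$$
X(r)=4s^2x^2=\frac{[(1+y)S-2W]^2}{W-yS} \tag{11}
$$

is rational in $r$ and depends only on $f$ and $\gamma$.

We regard $x$ as a branched covering of the sphere by $\mathcal C$. Along the half-line $x\to+\infty$, each sheet gives a convergent expansion of $h$ in fractional powers of $x$. There are two cases.

*Sheets ending at $p_\infty$.* Equations (6) and (8) give $2sx\sim r^{3/2}/\sqrt M$ and $h-2sx\sim3\sqrt{Mr}$. Thus $x$ has a triple pole at $p_\infty$, and on the three sheets that end there

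$$
h=2sx+C\omega^jx^{1/3}+o(x^{1/3}),\qquad C=(54M^2s)^{1/3}>0, \tag{12}
$$

where $\omega=\exp(2\pi\mathrm i/3)$ and $j=0,1,2$. We call the sheet with $j=0$ *principal*.

*All other sheets.* Here $r$, and hence $\sigma$, stays bounded. Every nonzero expansion has $h_x/h=O(1/x)$, so Eq. (10) gives $h-xh_x=O(1/x)$. The operator $1-x\,d/dx$ multiplies $x^\nu$ by $1-\nu$. Therefore

$$
h=kx+O(1/x) \tag{13}
$$

for some constant $k$.

Let $\ell$ be the coefficient of $x^{1/3}$ on a given sheet. We have shown that *$\ell$ takes each of the values $C$, $C\omega$, $C\omega^2$ on exactly one sheet and vanishes on all the others, whatever the degree of $f$.*

We also need the poles of $h$ at finite $x$. At such a point $\sigma$ is finite and $h\,dx/dh$ vanishes. The identity $x=h\,dx/dh-\sigma/h$ then shows that *these poles lie over $x=0$.*

## 5 Shadows and visibility

A rational function is *indecomposable* if it is not a composition $\Phi\circ\psi$ of two complex rational functions of degree at least two. Our main result is the following.

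**Theorem.** *Let $(f,a,i)$ and $(\tilde f,\tilde a,\tilde i)$ be admissible, with no assumption relating their masses.*

1. *If an arc of one critical curve is congruent to an arc of the other, then $(f,a,i)=(\tilde f,\tilde a,\tilde i)$.*
2. *Suppose that, for some $\varphi_0$, the equality $\tilde d(\varphi)=d(\varphi-\varphi_0)$ holds for infinitely many directions $\varphi$ modulo $\pi$. Then $\varphi_0\equiv0\pmod\pi$ and $M^2a\sin i=\tilde M^2\tilde a\sin\tilde i$. If the function $X$ of the first BH is indecomposable, then $(f,a,i)=(\tilde f,\tilde a,\tilde i)$.*
3. *$X$ is indecomposable for every member of the tidal family, including Kerr. For any rational $f$ with $f(\infty)=M>0$, it is indecomposable for all but finitely many values of $\gamma=a^2\cos^2i$.*

In statement 2, the second BH is required only to be admissible.

### 5.1 Matching the two photon shells

Under the hypothesis of statement 2, analyticity gives $\tilde d(\varphi)=d(\varphi-\varphi_0)$ for all $\varphi$. Comparing the maxima, we get $\varphi_0\equiv0\pmod\pi$. Hence $d=\tilde d$ as functions of $x$.

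For $-1<x<1$, let $p_+(x)\in\mathcal C$ be the physical point, with radius $r(x)$ and $\sqrt D>0$. Put $p_-(x)=\iota\,p_+(-x)$. Both points lie over $x$. They are distinct, since $h$ has opposite signs at them, and

$$
d=h(p_+)-h(p_-). \tag{14}
$$

Choose a base point $x_0\in(0,1)$ that is not a branch value of either covering. Let $g$ be any path that starts at $x_0$, avoids the branch values, and ends along the half-line $x\to+\infty$. Denote by $gp_\pm$ the sheets reached from $p_\pm(x_0)$. Continuing $d=\tilde d$ along $g$ and comparing the coefficients of $x^{1/3}$, we obtain

$$
\ell(gp_+)-\ell(gp_-)=\tilde\ell(g\tilde p_+)-\tilde\ell(g\tilde p_-). \tag{15}
$$

The sheets $gp_+$ and $gp_-$ are distinct, so the left side has the following possible values.

| $\ell(gp_+)$ | Left side of Eq. (15), divided by $C$ | Arguments of the nonzero values |
|---|---|---|
| $C$ | $1,\ 1-\omega,\ 1-\omega^2$ | $0,\ \pm\pi/6$ |
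| $C\omega^{\pm1}$ | $\omega^{\pm1},\ \omega^{\pm1}-1,\ \omega^{\pm1}-\omega^{\mp1}$ | $\pm2\pi/3,\ \pm5\pi/6,\ \pm\pi/2$ |
| $0$ | $0,\ -1,\ -\omega,\ -\omega^2$ | $\pi,\ \pm\pi/3$ |

Thus $gp_+$ is principal exactly when the left side is nonzero and has argument $0$ or $\pm\pi/6$. Since $\tilde C$ is also positive, the same test applies to the right side. Applying the test also to the negative of Eq. (15), we conclude that

$$
gp_\pm\ \text{is principal}\iff g\tilde p_\pm\ \text{is principal}. \tag{16}
$$

Because $\mathcal C$ is connected, there is a path $g_0$ for which $g_0p_+$ is principal. For this path the argument of Eq. (15) selects the same entry of the first row on both sides. Hence $C=\tilde C$, that is, $M^2s=\tilde M^2\tilde s$.

Next, a loop at $x_0$ returns $p_+$ to itself exactly when that loop followed by $g_0$ takes $p_+$ to the principal sheet. By Eq. (16), the same loops fix $p_+$ and $\tilde p_+$. The two coverings are therefore isomorphic, and the isomorphism extends over the branch points [18]. We obtain a biholomorphism $\mathcal J:\mathcal C\to\tilde{\mathcal C}$ that preserves $x$ and sends $p_+$ to $\tilde p_+$.

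Continuation along $g_0$ shows that $\mathcal J$ matches the principal sheets, so $\mathcal J(p_\infty)=\tilde p_\infty$. Equation (16), applied to a path that makes $gp_-$ principal, then gives $\mathcal J(p_-)=\tilde p_-$.

By the definition of $p_-$, the identity $\mathcal J\iota=\tilde\iota\mathcal J$ holds on an arc, and hence everywhere. Thus $\mathcal J$ descends to a Möbius map between the two radial spheres that fixes infinity:

$$
\tilde r=k_1r+k_0 . \tag{17}
$$

The constants are real and $k_1>0$, because $r(x)$ and $\tilde r(x)$ are real and increasing. From now on we identify $\tilde{\mathcal C}$ with $\mathcal C$.

### 5.2 Recovering the shadow from its diameters

The function $v=(\tilde h-h)/x$ is even under $\iota$, so it is rational in $r$. By Eq. (14), the equality $d=\tilde d$ says that $v(r(x))=v(r(-x))$. The function $X$ has the same property, although $r(x)\ne r(-x)$ for $x\ne0$.

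The field $\mathbb C(X,v)$ is therefore a proper subfield of $\mathbb C(r)$. By Lüroth's theorem it equals $\mathbb C(\psi)$ with $\deg\psi\ge2$, and $X=\Phi\circ\psi$ for some $\Phi$.

If $X$ is indecomposable, then $\Phi$ has degree one and $v\in\mathbb C(X)$. Hence $\tilde h-h$ is an odd rational function of $x$. It has no finite nonzero pole, by the last observation of Section 4.3. It is finite at $x=0$, as one sees at $p_+(0)$, and it is $O(x)$ at infinity by Eq. (12). Consequently

$$
\tilde h=h+\epsilon x \tag{18}
$$

for a real constant $\epsilon$. The two shadows are translates of each other.

### 5.3 Recovering the metric from the shadow

We now assume only Eqs. (17) and (18). The combination $h-xh_x$ is the same for $h$ and $\tilde h$. Equation (10) therefore gives

$$
\frac1{\tilde\sigma}-\frac1\sigma=\frac{1}{h-xh_x}\left(\frac{h_x+\epsilon}{h+\epsilon x}-\frac{h_x}{h}\right)=\frac{\epsilon}{h\tilde h}. \tag{19}
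$$

Suppose that $\epsilon\ne0$. At infinity, $h\tilde h$ grows like $r^3$ and $\sigma\tilde\sigma$ like $r^4$. Hence the polynomial $\sigma-\tilde\sigma=\epsilon\sigma\tilde\sigma/(h\tilde h)$ has degree exactly one.

The quadratics $\sigma$ and $\tilde\sigma$ thus have the same leading coefficient. They are nonnegative on the real line, with minima at $0$ and at some $r_1\ne0$. It follows that

$$
\sigma+\tilde\sigma=\frac2s(r-\zeta)(r-\bar\zeta),\qquad \operatorname{Re}\zeta=\frac{r_1}2\ne0,\qquad \operatorname{Im}\zeta\ne0 .
$$

On the other hand, Eqs. (9) and (18) give $h\tilde h=\frac\epsilon2[(\eta+2/\epsilon)h^2-\sigma]$. Combining this with Eq. (19), we find

$$
\left(\eta+\frac2\epsilon\right)h^2=\sigma\,\frac{\sigma+\tilde\sigma}{\sigma-\tilde\sigma}.
$$

Since $\eta'=\sigma'/h^2$, the nonzero rational function $Y=\sigma(\eta+2/\epsilon)$ satisfies

$$
\frac{Y'}{Y}=\frac{2\sigma'}{\sigma+\tilde\sigma}=\frac{2r}{(r-\zeta)(r-\bar\zeta)}. \tag{20}
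$$

The residue at $\zeta$ is $1-\mathrm i\operatorname{Re}\zeta/\operatorname{Im}\zeta$, which is not real. This is impossible, because the logarithmic derivative of a rational function has integer residues.

Therefore $\epsilon=0$, so $\tilde h=h$ and $\tilde\sigma=\sigma$. Equation (12) gives $\tilde s=s$. The identity $\tilde r^2+\tilde\gamma=r^2+\gamma$, together with Eq. (17), gives $\tilde r=r$ and $\tilde\gamma=\gamma$. Finally, Eq. (9) gives $\tilde\eta=\eta$, whence $\tilde f=f$. Since $s$ and $\gamma$ determine $a$ and $i$, statement 2 is proved.

For statement 1, the reflection symmetry of the curves allows us to take the congruence to preserve orientation. Then

$$
\tilde h(\varphi)=h(\varphi-\varphi_0)+\epsilon\cos\varphi+\epsilon_1\sin\varphi
$$

holds on an interval, and hence everywhere. The diameters agree after rotation, so Section 5.1 applies. It gives Eq. (17) and $\varphi_0\in\{0,\pi\}$. Evenness in $\varphi$ then gives $\epsilon_1=0$.

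If $\varphi_0=\pi$, we would have $\tilde h(\tilde p_+)=-h(p_-)+\epsilon x$. Continuation along $g_0$ would give $\tilde C\in\{0,-C,-C\omega,-C\omega^2\}$, contrary to $\tilde C>0$. Hence $\varphi_0=0$ and Eq. (18) holds. The preceding argument now proves statement 1, without any use of indecomposability.

### 5.4 Indecomposability for the tidal family

For Eq. (4) we have $X=P^2/Q$, with

$$
P=r^3-3Mr^2+(\gamma+2q)r+M\gamma,\qquad Q=Mr^3-qr^2-M\gamma r .
$$

If $\gamma>0$, the zeros of $Q$ are simple. If $\gamma=0$, then $X=(r^2-3Mr+2q)^2/(Mr-q)$. In both cases $X$ has degree at most six, a triple pole at infinity, and only simple finite poles.

Suppose that $X=\Phi\circ\psi$ with both degrees at least two, and normalize $\psi(\infty)=\infty$. If $\psi$ had a simple pole at infinity, $\Phi$ would have a triple pole there. Any other pole of $\psi$ would then be a finite multiple pole of $X$, which is impossible.

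Hence $\psi$ has a triple pole at infinity. This forces $\deg X=6$, $\deg\Phi=2$, and $\psi$ to be a cubic polynomial. Placing the second pole of $\Phi$ at the origin, we may take $\psi=Q$. Then $P^2$ is a constant multiple of $(Q-c_1)(Q-c_2)$.

Two coprime cubics cannot have a square as their product, so $c_1=c_2$ and $MP=Q-c_1$. The coefficient of $r^2$ gives $q=3M^2$, which contradicts Eq. (4). This proves the first half of statement 3.

### 5.5 Indecomposability for a general mass function

Fix $f$ and write

$$
X=\kappa\,\frac{(\gamma-A)^2}{B-\gamma},\qquad \kappa=\frac{(1+y)^2}{y},\quad A=\frac{2W}{1+y}-r^2,\quad B=\frac Wy-r^2. \tag{21}
$$

The functions $\kappa$, $A$ and $B$ do not depend on $\gamma$. At infinity, $\kappa\sim r/M$, $A\sim-r^2$ and $B\sim r^2$.

Decomposability is expressed by polynomial equations and inequations in $\gamma$ and the coefficients of $\Phi$ and $\psi$, whose degrees are bounded. By Chevalley's theorem it holds for a finite or a cofinite set of $\gamma$. In the cofinite case it also holds for indeterminate $\gamma$, over the algebraic closure $\mathbb K$ of $\mathbb C(\gamma)$. We shall exclude this.

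Call a point of $\mathbb K\cup\{\infty\}$ *fixed* if it lies in $\mathbb C\cup\{\infty\}$, and *moving* otherwise. No nonzero element of $\mathbb C(r)$ has a zero or a pole at a moving point. By Eq. (21), the moving poles of $X$ are therefore simple, and its moving zeros are exactly double. Using $D'=-y'S$, we find

$$
X'=\frac{(1-y)\,[(1+y)S-2W]\,(y'S^2+4rD)}{D^2}.
$$

The remaining moving critical points thus solve

$$
y'S^2-4ryS+4rW=0. \tag{22}
$$

**Critical values.** We claim that each moving solution $r_c$ of Eq. (22) is a simple critical point, and that no other critical point has the same value of $X$.

Being a nonconstant algebraic function of $\gamma$, the point $r_c$ has a pole on its Riemann surface. Wherever $r\to\infty$, Eqs. (6) and (22) give $(S/r^2)^2+4S/r^2-8\to0$, that is, $\gamma/r^2\to-3\pm2\sqrt3$. The pole therefore lies over $\gamma=\infty$. We can thus embed $\mathbb K$ in the Puiseux series in $1/\gamma$ so that $r_c$ is unbounded.

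Set $r=\gamma^{1/2}\xi$. For an unbounded solution, $\xi$ tends to one of the four simple roots of $3\xi^4-6\xi^2-1$. By the implicit function theorem, each root corresponds to exactly one solution, and that solution is simple. Its critical value is

$$
X\sim\gamma^{3/2}\,\frac{\xi(1+\xi^2)^2}{M(\xi^2-1)},\qquad \xi^2=1\pm\frac2{\sqrt3}.
$$

The four coefficients are distinct, since they form a nonzero real pair and a nonzero imaginary pair.

It remains to check that no other critical value has exact order $\gamma^{3/2}$. At a fixed point, $X$ is infinite or rational in $\gamma$. At a bounded moving solution of Eq. (22), let $r\to r_*$ and put $\tau=r-r_*$. There are two cases.

- If $y(r_*)$ is finite and nonzero, then $W$ is regular at $r_*$, and Eq. (11) gives $X=O(\gamma)$.
- Otherwise $y/y'=O(\tau)$, and Eq. (22) gives $4rW/y'\sim-\gamma^2$. A zero or pole of $W$ at $r_*$ would imply $W=O(\tau W')=O(\tau y)$, and hence $W/y'=O(\tau^2)$, a contradiction. So $W(r_*)$ is finite and nonzero, which forces $y'\to0$ and $y\to0$. Then $D=-y'S^2/(4r)\to W(r_*)$, and $X\sim\gamma^2/W(r_*)$.

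This proves the claim.

**Fibres of a decomposition.** Suppose that $X=\Phi\circ\psi$ over $\mathbb K$, with $m=\deg\Phi\ge2$ and $\deg\psi\ge2$. If $c$ is a critical point of $\Phi$, every point of $\psi^{-1}(c)$ is critical for $X$.

This fibre contains no moving pole, since those are simple. Nor does it contain a moving solution of Eq. (22). At such a point $\psi$ would be unramified, so the fibre would contain a second critical point with the same value, contrary to the claim. Hence either $c$ is a double zero of $\Phi$, or $\psi^{-1}(c)$ consists of fixed points.

By the Riemann–Hurwitz formula, $\Phi$ has total ramification $2m-2$. Its double zeros contribute at most $m/2$, so its other critical points contribute at least $3m/2-2\ge m-1$. Thus either one of them is totally ramified, or there are at least two of them.

In the first case, a whole fibre $X^{-1}(X_*)$ consists of fixed points. The value $X_*$ is finite, since moving poles exist. The function

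$$
N=\kappa(\gamma-A)^2-X_*(B-\gamma)
$$

then has only fixed zeros and poles, so it is a constant multiple of an element of $\mathbb C(r)$. At infinity, however, $N=\kappa A^2-2\gamma\kappa A+O(r^2)$. Its coefficient of $r^5$ is $1/M$, while its coefficient of $r^3$ depends on $\gamma$. This is a contradiction.

In the second case, $\psi$ has two fibres of fixed points. After a Möbius transformation they are its zeros and poles, so we may take $\psi\in\mathbb C(r)$. Let $\hat r\ne r$ be an algebraic function of $r$ with $\psi(\hat r)=\psi(r)$. Then $X(\hat r)=X(r)$ identically in $\gamma$.

By Eq. (21), each of $\kappa$, $A$ and $B$ takes the same value at $\hat r$ and at $r$. The equality for $\kappa$ shows that $y(\hat r)$ equals $y(r)$ or $1/y(r)$. We also have

$$
r^2=\frac{1+y}{1-y}\,(B-A)-B .
$$

If $y(\hat r)=y(r)$, this identity gives $\hat r=-r$, which contradicts $y\sim M/r$. If $y(\hat r)=1/y(r)$, it gives $\hat r^2\sim-3r^2$ as $r\to\infty$. Then $y(\hat r)\to0$ while $1/y(r)\to\infty$, again a contradiction. The proof of the theorem is complete. $\square$

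### 5.6 Finitely many baseline directions

Within the tidal family, finitely many directions are enough.

**Corollary.** *For almost every choice of eleven directions on the sky, the eleven projected diameters determine $M$, $a$, $i$, $\alpha_0$ and the position angle of the spin axis modulo $\pi$, throughout the family (4).*

We use the dimension count behind Sontag's theorem on $2n+1$ experiments [19]. By Eq. (7) and the Tarski–Seidenberg theorem [20], $d$ is a semialgebraic function of the five parameters and the direction, with angles represented by points on circles.

Consider the set of all pairs of distinct parameter points, together with eleven directions in which their diameters agree. By the theorem, each pair admits only finitely many such directions. This semialgebraic set therefore has dimension at most ten. Its projection to the eleven-dimensional space of directions has measure zero, which proves the corollary.

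### 5.7 Limits of the reconstruction

The restriction $s>0$ is necessary. For $s=0$, Eq. (7) describes a disc, and the only datum is its radius.

Rationality cannot be weakened to algebraicity. Keep $s$ fixed, choose any $0\le\tilde\gamma<r_+^2+\gamma$, and set

$$
\tilde r^2+\tilde\gamma=r^2+\gamma,\qquad \tilde W(\tilde r)=W(r).
$$

The quantities $S$, $\Delta$ and $y$ are unchanged, and so are conditions (A1)–(A3) and the shadow (7). In particular, a Kerr shadow is reproduced exactly by

$$
\tilde f=M\sqrt{1+\frac{\tilde\gamma-\gamma}{\tilde r^2}},\qquad \tilde a^2=s^2+\tilde\gamma,\qquad \tilde a\sin\tilde i=s .
$$

Related degeneracies of separable metrics are discussed in [12,21].

Finally, uniqueness does not imply sensitivity at first order. By Eq. (9), we have $2sx=h(1-W/S)-S/h$. The right side is stationary in $r$, and its derivative with respect to $h$ is $1-y$. A variation at fixed $x$ and $\gamma$ therefore obeys

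$$
(1-y)\,\delta h=2x\,\delta s+\frac hS\,\delta W .
$$

For an edge-on Kerr BH, $S=r^2$, $y=M/r$ and $2sx=h(1-3M/r)$. Introduce a small $q$, together with $\delta M=q/(6M)$ and $\delta s=-qs/(3M^2)$. Then $\delta W=2r\,\delta M-q$, and

$$
\left(1-\frac Mr\right)\delta h=-\frac{qh}{3M^2}\left(1-\frac Mr\right)\left(1-\frac{3M}r\right).
$$

Thus $\delta h=-2qsx/(3M^2)$ is a pure translation. For $i=\pi/2$ we obtain

$$
d\!\left(\varphi;\,M+\frac{q}{6M},\ a-\frac{aq}{3M^2},\ q\right)=d(\varphi;M,a,0)+O(q^2). \tag{23}
$$

Without independent information on the mass or spin, an edge-on tidal charge is visible in the diameters only beyond first order.

## 6 Final remarks

We have determined what the critical curve and its projected diameter reveal about an admissible rotating Gürses–Gürsey BH. Any arc of the curve fixes the whole mass function, the spin and the inclination. The diameter alone does the same for every Kerr or tidally charged BH, and for every other rational mass function outside a finite set of values of $a\cos i$. In particular, no admissible BH other than Kerr has exactly the diameters of a Kerr BH.

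For the model of [7], this shows that $\alpha_0$ is identifiable from visibility amplitudes at every nonzero spin and inclination, with no prior on the mass. It also shows that, within our class, degeneracies with Kerr of the kind found by fitting in [13] cannot be exact.

These results concern exact data for the limiting curve. They provide no error estimate for a photon ring of finite order, whose diameter depends on the emission, and Eq. (23) shows that the inversion can be poorly conditioned. Extremal horizons and shadows with corners lie outside our assumptions. We have also not decided whether the diameters determine the metric when $X$ is decomposable. In that case we have proved that they determine $M^2a\sin i$, and we know of no example in which full uniqueness fails.
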